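\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\cH{\mathcal H}
\def\cU{\mathcal U}
\def\cB{\mathcal B}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cK{\mathcal K}
\def\m{\mathfrak m}
\def\w{\mathfrak w}
\def\zt{\zeta}
\def\zm{\zeta^{\mathfrak m}}
\def\la{\lambda}
\def\de{\delta}
\def\io{\iota}

\begin{document}
\title{Almost All Harmonic-Number Series Are Linearly Independent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
There are $p(0)+p(1)+\dots+p(k-2)$ Euler sums of weight $k$, and in the
weights that have been tabulated they span a far smaller space. We prove
that this reverses as $k$ grows: the motivic Euler sums of weight $k$ span a
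space whose dimension is asymptotic to their number. Hence almost none of them
is a polynomial in zeta values. We also show that
$\exp((1+o(1))\pi\sqrt{2k/3})$ of them are algebraically independent.
Granting the recently announced period theorem for mixed Tate motives, the
same statements hold for the real numbers themselves.
\end{abstract}

\section{Introduction}
Put $H_n^{(r)}=1+2^{-r}+\dots+n^{-r}$. To a partition
$\la=(\la_1,\dots,\la_r)$, possibly empty, and an integer $q\ge2$ one attaches
the Euler sum
\[
S_{\la,q}=\sum_{n=1}^\infty\frac{H_n^{(\la_1)}\cdots H_n^{(\la_r)}}{n^q}
\]
of weight $|\la|+q$. If $p$ is the partition function, the number of Euler sums
of weight $k$ is
\[
P(k)=p(0)+p(1)+\dots+p(k-2)\sim\frac{e^{\pi\sqrt{2k/3}}}{2\pi\sqrt{2k}} .
\]

These series satisfy a great many identities, the oldest being Euler's
$S_{(1),2}=2\zt(3)$. Bailey, Borwein and Girgensohn \cite{BBG} searched for
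identities numerically, and Flajolet and Salvy \cite{FS} derived infinite
families by contour integration. Hoffman \cite{H}, generalizing results of
Choi \cite{C}, regarded the numerator as a symmetric function of
$1,\frac12,\dots,\frac1n$ and expanded the series in multiple zeta values. One
of his formulas, for the elementary and complete symmetric functions, is
\[
\sum_{n=1}^\infty\frac{(e_ih_j)(1,\frac12,\dots,\frac1n)}{n(n+1)}
=\binom{i+j+1}{i+1}\zt(i+j+1)\qquad(i\ge1,\ j\ge0).
\]
In small weight, identities are the rule. Every Euler sum of weight $9$ is a
polynomial in zeta values \cite{WL} (for weight $10$ see \cite{X}), and the
$139$ sums of weight $12$ span a space of dimension at most $12$.

We ask how many identities there are altogether. The natural setting is the
algebra $\cH$ of motivic multiple zeta values \cite{B1}, to which each Euler sum
lifts through its expansion in multiple zeta values (see \S2). Let
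$E_k\subset\cH$ be the rational span of the Euler sums of weight $k$. Our main
result says that the tables are misleading.

\begin{thm}\label{main}
As $k\to\infty$, we have $\dim E_k\sim P(k)$.
\end{thm}

\begin{cor}\label{closed}
In the $P(k)$-dimensional space of formal linear combinations of Euler sums of
weight $k$, those whose value in $\cH$ is a polynomial in single zeta values
form a subspace of dimension $o(P(k))$. In particular, the proportion of Euler
sums of weight $k$ having such a closed form tends to $0$.
\end{cor}

The phenomenon already occurs for a single denominator. Let $m_\la$ be the
monomial symmetric function.

\begin{thm}\label{two}
There is a set of $(1-o(1))p(k)$ partitions $\la$ of $k$ for which the series
\[
\sum_{n=1}^\infty\frac{m_\la(1,\frac12,\dots,\frac1n)}{(n+1)^2}
\]
are linearly independent in $\cH$.
\end{thm}

Reductions of Euler sums usually involve products, so one also wants to count
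algebraically independent sums.

\begin{thm}\label{alg}
Let $t_k$ be the largest number of Euler sums of weight $k$ that are
algebraically independent in $\cH$. Then $\log t_k\sim\pi\sqrt{2k/3}$.
\end{thm}

Thus no list of basic constants with polynomially many members in each weight
suffices to evaluate all Euler sums. This applies to the zeta values together
with the linear sums, and to the multiple zeta values of any bounded depth.

\begin{rem}
As statements about $\cH$ these results are unconditional. They hold for the
real numbers $S_{\la,q}$ provided the period map $\cH\to\R$ is injective. This
is a case of Grothendieck's period conjecture for mixed Tate motives, a proof of
which has recently been announced \cite{Go}; see also \cite{O}. We have not
checked those preprints, and nothing below depends on them. We also make no
attempt to find the true size of the error terms.
\end{rem}

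As in the work of Deligne \cite{D} and Brown \cite{B1}, we prove independence by
applying Galois derivations and finding a triangular matrix. In \S2 we show
that on Euler sums the derivations reduce, to leading order in the depth, to
simple operators on polynomials in one variable. In \S3 we combine these
operators so as to remove prescribed groups of parts from a partition. In \S4
we show that almost every partition can be taken apart in this way. The
theorems are deduced in \S5.

\section{Symmetric functions and motivic multiple zeta values}
We use the convention
$\zt(i_1,\dots,i_r)=\sum_{n_1>\dots>n_r\ge1}n_1^{-i_1}\cdots n_r^{-i_r}$, and
call $I=(i_1,\dots,i_r)$ admissible if $i_1\ge2$. The algebra
$\cH=\bigoplus_k\cH_k$ is an integral domain, graded by weight and filtered by
depth. It is spanned by elements $\zm(I)$ with periods $\zt(I)$ \cite{B1}.

Write $x^I=x_1^{i_1-1}\cdots x_r^{i_r-1}$. For even $n\ge2$ and a polynomial $g$
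in $r-1$ variables, put
\begin{equation}\label{ihara}
s_n\circ g=x_r^n\,g(\widehat{x_r})
+\sum_{i=1}^{r-1}(x_i-x_{i+1})^n\bigl(g(\widehat{x_i})-g(\widehat{x_{i+1}})\bigr),
\end{equation}
where $g(\widehat{x_i})$ is $g$ evaluated at $x_1,\dots,x_r$ with $x_i$ omitted.
We need the following consequence of the coaction formula of Goncharov \cite{G}
and Brown \cite{B1}. It is the depth-graded Ihara action; see \cite{B2} or
\cite{T}, where the variables are numbered in the opposite order.

\begin{thm*}[Goncharov, Brown]
For each even $n\ge2$ there is a derivation $\partial_{s_n}$ of $\cH$, lowering
weight by $n+1$ and depth by at least $1$, such that for admissible $I$ of depth
$r\ge2$
\[
\partial_{s_n}\zm(I)\equiv\sum_{I'}c(I,I')\,\zm(I')
\quad\text{modulo depth at most }r-2.
\]
Here $I'$ runs over the admissible compositions of depth $r-1$, and $c(I,I')$ is
the coefficient of $x^I$ in $s_n\circ x^{I'}$.
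\end{thm*}

For example, $s_2\circ x_1=-x_1^3+3x_1^2x_2-2x_1x_2^2+x_2^3$, and $-1,3,-2$ are
the coefficients of $\zt(2)\zt(3)$ in $\zt(4,1),\zt(3,2),\zt(2,3)$.

Let $R=\Q[y_0,y_1,y_2,\dots]$. We identify a partition $\la$ with the monomial
$y_\la=y_{\la_1-1}\cdots y_{\la_r-1}$, and call the numbers $\la_i-1$ its
\emph{indices}. Let $V=R[x]/R$, the free $R$-module on $x,x^2,\dots$. We give
$y_l$ degree $l$ and length $1$, and give $x$ degree $1$ and length $0$. Weight
is degree plus length. ``Homogeneous'' will mean homogeneous in both degree and
length.

For a monomial of $V$ of weight $k-1$, set
\[
Z(x^{q-1}y_\la)=\sum_I\zm(q,I)\in\cH_k ,
\]
where $I$ runs over the distinct rearrangements of $\la$. As in \cite[\S5]{H},
its period is $\sum_{n\ge0}m_\la(1,\frac12,\dots,\frac1n)/(n+1)^q$. Substituting
$H_n^{(r)}=H_{n-1}^{(r)}+n^{-r}$ and expanding power sums in the $m_\la$
expresses the Euler sums of weight $k$ in terms of these series, by an
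invertible rational matrix. This defines their lifts to $\cH$, and $E_k$ is the
span of the $Z(v)$ with $v$ of weight $k-1$.

Let $\int$ be the $R[x]$-linear map $R[x,t]\to R[x]$ sending $t^l$ to $y_l$. The
free associative algebra $\cU=\Q\langle s_2,s_4,s_6,\dots\rangle$ acts
$R$-linearly on $R[x]$, and on $V$, by
\begin{equation}\label{act}
(s_ng)(x)=y_n\,g(x)+\int(x-t)^n\bigl(g(t)-g(x)\bigr).
\end{equation}
Explicitly, in $V$ we have
\begin{equation}\label{expl}
s_nx^a=\sum_{j=1}^n(-1)^j\binom nj\bigl(y_{n+a-j}\,x^j-y_{n-j}\,x^{a+j}\bigr).
\end{equation}
The letter $s_n$ has degree $n$ and length $1$. For $W=s_{n_1}\cdots s_{n_r}$ put
$\partial_W=\partial_{s_{n_r}}\circ\dots\circ\partial_{s_{n_1}}$, and extend
linearly. If $W$ is a Lie element, then $\partial_W$ is a derivation.

\begin{prop}\label{transfer}
Let $W\in\cU$ be homogeneous of length $r$, and let $a\ge1$. Let $v$ be a
monomial of $V$ with the same weight as $Wx^a$ and length at most $r$. Then
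$\partial_WZ(v)=c\,\zm(a+1)$, where $c$ is the coefficient of $v$ in $Wx^a$.
\end{prop}
\begin{proof}
If $v$ has length less than $r$, then $\partial_WZ(v)$ has depth $0$ and positive
weight, so both sides vanish. Suppose $v$ has length $r$. Let $\Sigma$ be the
linear map
$x_1^bx_2^{l_2}x_3^{l_3}\cdots\mapsto x^by_{l_2}y_{l_3}\cdots$. Applying the
quoted theorem $r$ times gives the assertion with $\Sigma(W\circ x_1^a)$ in
place of $Wx^a$. In (\ref{ihara}), each summand with $i\ge2$ is antisymmetric in
$x_i$ and $x_{i+1}$, so $\Sigma$ kills it. The two remaining terms give
(\ref{act}). Hence $\Sigma(s_n\circ g)=s_n\Sigma(g)$, and the result follows.
\end{proof}

Let $\cB\subset\cU$ be the unital subalgebra generated by the iterated
commutators, of length at least $2$, of the letters $s_n$. Note that
$[\cB,s_n]\subset\cB$. Put $\cM=\sum_{a\ge1}\cB x^a\subset V$, and let $\cM_k$
be its part of weight $k$.

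\begin{cor}\label{rank}
$\dim E_k\ge\dim\cM_{k-1}$.
\end{cor}
\begin{proof}
Choose linear forms $\kappa_a$ on $\cH_{a+1}$ with $\kappa_a(\zm(a+1))=1$. Write
a homogeneous $u\in\cM_{k-1}$ of length $r$ as $\sum_aW_ax^a$, with each $W_a$
homogeneous. The form $\sum_a\kappa_a\partial_{W_a}$ on $\cH_k$ vanishes on
$Z(v)$ when $v$ has length less than $r$. When $v$ has length $r$, it gives the
coefficient of $v$ in $u$. As $u$ runs over a homogeneous basis of $\cM_{k-1}$,
these forms are therefore linearly independent on $E_k$.
\end{proof}

\section{Removing parts from a partition}
By a \emph{form} we now mean an $R$-linear map $V\to R$. The algebra $\cU$ acts
on forms from the right. Two forms are congruent modulo an ideal of $R$ if their
difference takes its values in that ideal. The action preserves congruences.

Let $\de_a$ ($a\ge1$) be the form giving the coefficient of $x^a$, and define
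$\io_b$ ($b\ge0$) by $\io_b(x^a)=y_{a+b}$. We give $\de_a$ degree $1-a$ and
length $0$, so that $\io_b$ has degree $b+1$ and length $1$. Put
$\langle i,h\rangle=y_i\io_h-y_h\io_i$. From (\ref{expl}) we obtain
\begin{gather}
\de_1s_n=-n\,\io_{n-1},\qquad
\de_2s_n=\binom n2\io_{n-2}+n\,y_{n-1}\de_1,\label{delta}\\
\io_bs_n=\sum_{h=0}^{n-1}(-1)^h\binom nh\langle b+n-h,\,h\rangle .\label{iota}
\end{gather}

Let $\m_J$ be the ideal generated by the $y_l$ with $l>J$. Modulo $\m_J$ we have
$\io_{J-1}\equiv y_J\de_1$, and $\io_b\equiv0$ for $b\ge J$. In particular,
\begin{equation}\label{comm}
\de_1s_n\equiv0\quad\text{and}\quad\de_1[W,s_n]\equiv\de_1Ws_n
\pmod{\m_J}\qquad\text{if }n>J .
\end{equation}
Let $\cN_J$ be the $\Q$-space of forms congruent modulo $\m_J$ to $\de_1W$ for
some $W\in\cB$. It has the following properties, the second by (\ref{comm}).
\begin{itemize}
\item[(N1)] $\cN_J\cB\subset\cN_J$.
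\item[(N2)] $\cN_Js_n\subset\cN_J$ if $n>J$.
\item[(N3)] If $u\in R$ and $u\de_1\in\cN_J$, then $u\cN_J\subset\cN_J$.
\end{itemize}

Our first lemma deals with indices close to $J$. Its proof uses a theorem of
Gessel and Viennot \cite{GV}: if $n_1<\dots<n_t$ and $0\le h_1<\dots<h_t$ are
integers with $h_i\le n_i$ for all $i$, then $\det\binom{n_i}{h_j}>0$.

\begin{lem}\label{near}
Let $r\ge0$, let $i_1,\dots,i_r\le J$ and $j<J$, and put
$G=(J-j)+\sum_{u=1}^r(J-i_u)$. Suppose that $i_1+\dots+i_r+J+j$ is odd and that
$6(r+1)(G+1)\le J$. Then
\[
y_{i_1}\cdots y_{i_r}\,y_J\,\io_j\in\cN_J .
\]
\end{lem}
\begin{proof}
Put $g=G+1$, and let $\w\supset\m_J$ be the ideal generated by the $y_l$ with
$l\notin[J-G,J]$. For $0\le u\le r$, let $A_u$ consist of the $2g$ integers $b$
with $6ug\le b<6ug+4g$ and $i_1+\dots+i_u+b$ odd. All of them are less than
$J-G$. Put also $i_{r+1}=J$ and $A_{r+1}=\{j\}$.

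We claim that for $0\le u\le r+1$ and $c\in A_u$ there is a homogeneous Lie
element $X_{u,c}$, of length $u+1$ and degree $i_1+\dots+i_u+c+1$, with
\[
\de_1X_{u,c}\equiv y_{i_1}\cdots y_{i_u}\io_c\pmod\w .
\]
For $u=0$ take $X_{0,c}=-s_{c+1}/(c+1)$.

Let $u\ge1$ and $w=i_u+c$. For $b\in A_{u-1}$ the number $w-b$ is even. It also
exceeds $J$: if $u\le r$ we have $c-b>2g$ and $i_u\ge J-G$, while if $u=r+1$ we
have $c\ge J-G>b$.

Let $H$ be the set of $h\ge0$ such that $h$ or $w-h$ lies in $[J-G,J]$. It
contains $c$ and has at most $2g$ elements. Every $h\in H$ satisfies $h<w-b$ for
all $b\in A_{u-1}$, because either $h\le J$ or $w-h\ge J-G>b$. By the
Gessel--Viennot theorem there are rational numbers $\gamma_b$ such that
\[
\sum_{b\in A_{u-1}}\gamma_b(-1)^h\binom{w-b}h=
\begin{cases}1,&h=c,\\0,&h\in H,\ h\ne c.\end{cases}
\]
Put $X_{u,c}=\sum_b\gamma_b[X_{u-1,b},s_{w-b}]$. For $h\notin H$ we have
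$\langle w-h,h\rangle\equiv0$ modulo $\w$. So (\ref{comm}) and (\ref{iota}) give
\[
\de_1X_{u,c}\equiv y_{i_1}\cdots y_{i_{u-1}}
\bigl(y_{i_u}\io_c-y_c\io_{i_u}\bigr)\pmod\w .
\]
The last term vanishes, since $y_c\in\w$ if $u\le r$, and $\io_J\equiv0$ if
$u=r+1$. This proves the claim.

The element $X=X_{r+1,j}$ lies in $\cB$. The value of
$\de_1X-y_{i_1}\cdots y_{i_r}y_J\io_j$ at $x^a$ lies in $\w$, and is homogeneous
of length $r+2$ and degree $(r+2)J-G+a$. A monomial of this length and degree
having an index below $J-G$ must also have one above $J$. So the value lies in
$\m_J$.
\end{proof}

For odd $J\ge37$, the lemma shows that $y_J^2\de_1$, $y_J^2y_{J-1}\de_1$ and
$y_J^2\io_{J-2}$ lie in $\cN_J$. Since
$\io_{J-2}\equiv y_{J-1}\de_1+y_J\de_2$, it follows that
\begin{equation}\label{dtwo}
y_J^3\,\de_2\in\cN_J .
\end{equation}

The second lemma deals with small indices. It is important that the bound on $N$
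does not depend on $J$.

\begin{lem}\label{small}
Let $l\ge0$, and let $J\ge48(l+4)$ be odd. Then $y_J^Ny_l\,\de_1\in\cN_J$ for some
$N$ with $1\le N\le12l+43$.
\end{lem}
\begin{proof}
All congruences are modulo $\m_J$. Put $z=y_J$ and $\cN'=\cN_J+z\cN_J$. Since
$z^2\de_1\in\cN_J$, this is a $\Q[z]$-module, and it satisfies (N1)--(N3). As
$J$ is odd and all the letters $s_n$ have even degree, a homogeneous element of
$\cN'$ of even degree lies in $\cN_J$.

Let $m<n$ be the two smallest even integers that are at least $l+2$. Let $a=2$
if $l=1$, and $a=1$ otherwise. Put $w=m+n-a\le2l+7$. By (\ref{delta}) and
(\ref{iota}),
\[
f:=\de_a[s_m,s_n]=\sum_{b=0}^wc_b\,y_{w-b}\,\io_b
\]
with $c_b\in\Q$, and
\[
c_{w-l}=\pm\left(\binom ma\binom nl-\binom na\binom ml\right).
\]
This is nonzero, because $a\ne l$ makes $\binom ml/\binom ma$ strictly monotonic
in $m$. By (\ref{dtwo}) and (N1), $z^3f\in\cN'$.

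We now separate the terms of $f$. For even $e>J$, formula (\ref{iota}) gives
\[
\io_bs_e\equiv\begin{cases}
0,&b+e\ge2J,\\[2pt]
\pm\binom{e+1}J z^2\de_1,&b+e=2J-1,\\[2pt]
\pm\left(\binom e{J-2}-\binom eJ\right)z\,\io_{J-2},&b+e=2J-2.
\end{cases}
\]
The last coefficient is nonzero unless $b=0$. Also
$\io_0s_e=\langle e,0\rangle\equiv0$, by the antisymmetry of
$\langle\,,\rangle$. For $1\le b\le w$ put
\[
U_b=s_{2J-1-b}\quad(b\text{ odd}),\qquad
U_b=s_{2J-2-b}\,s_{J+1}\quad(b\text{ even}).
\]
Then $\io_bU_b$ is congruent to a nonzero rational multiple of $z^2\de_1$ or
$z^3\de_1$. Moreover $\io_{b'}U_b\equiv0$ if $b'>b$ or $b'=0$.

If $1\le b'<b$, then $\io_{b'}U_b$ is congruent to a rational combination of
forms $\nu\io_j$, where $\nu$ is a monomial of length at most $2$ with indices at
most $J$, and $j<J$. By degrees, the number $G$ of Lemma \ref{near} equals
$b-b'+1\le w$. Since $24(w+1)\le J$, that lemma applies to $\nu$ or to $z\nu$,
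according to parity. Hence $z^2\io_{b'}U_b\in\cN'$.

We show by induction that $z^{6b}c_by_{w-b}\de_1\in\cN'$ for $1\le b\le w$. In
the congruence
\[
z^{6b-3}fU_b\equiv\sum_{b'=1}^bz^{6b-3}c_{b'}y_{w-b'}\,\io_{b'}U_b ,
\]
the left side lies in $\cN'$ by (N2). The terms with $b'<b$ lie in $\cN'$ by the
induction hypothesis and (N3). So the last term does too, which completes the
induction.

Taking $b=w-l$, we get $z^{6w}y_l\de_1\in\cN'$. Now let $N$ be whichever of $6w$
and $6w+1$ has the parity of $l$.
\end{proof}

Order the monomials of $R$ lexicographically: $\mu\prec\mu'$ if $\mu'$ has the
larger exponent at the largest index where the exponents differ. This order is
compatible with multiplication, and the monomials $\mu'\succ\mu$ span an ideal
$I_\mu$. Call $\mu$ \emph{attained} if there are $a\in\{1,2\}$ and a homogeneous
$W\in\cB$ with
\begin{equation}\label{att}
\de_1W\equiv\mu\,\de_a\pmod{I_\mu}.
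\end{equation}
Thus $1$ is attained, and by (\ref{dtwo}) so is $y_{401}^3$.

A monomial $\mu$ with largest index $J$ is a \emph{block with floor $l$} if $y_l$
divides $\mu$ and $(\mu/y_l)\,\io_{l-1}\in\cN_J$. For $l=J$ this condition says
that $\mu\de_1\in\cN_J$. The following are blocks, the first two kinds by Lemma
\ref{near} and the third by Lemma \ref{small}.
\begin{itemize}
\item[(B1)] $y_{l_1}\cdots y_{l_e}$, where $e\ge2$, $l_1\ge\dots\ge l_e$, the sum
of the $l_i$ is even, and $6e^2(l_1-l_e+1)\le l_1$. The floor is $l_e$. This
includes $y_l^2$ for $l\ge24$.
\item[(B2)] $y_J^2y_l$ for even $l$, and $y_J^3y_l$ for odd $l$, where $J\ge401$
is odd and $J-20\le l<J$. The floor is $J$.
\item[(B3)] $y_J^Ny_l$ for a suitable $N<5000$, where $l\le400$ and $J>20000$ is
odd. The floor is $J$.
\end{itemize}

\begin{lem}\label{prod}
Let $\mu$ be a block with floor $l$, and let $\nu$ be an attained monomial whose
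indices are at most $l$. Then $\mu\nu$ is attained.
\end{lem}
\begin{proof}
Let $J$ be the largest index of $\mu$. Since $\io_{l-1}\equiv y_l\de_1$ modulo
$\m_l$, there is a homogeneous $W'\in\cB$ with $\de_1W'\equiv\mu\de_1$ modulo
$\m_J+(\mu/y_l)\m_l$. This ideal lies in $I_{\mu\nu}$, because
$y_i\succ\mu\nu$ for $i>J$ and $y_i\succ y_l\nu$ for $i>l$. Also
$\mu I_\nu\subset I_{\mu\nu}$. So if $W$ satisfies (\ref{att}) for $\nu$, then
$W'W$ satisfies it for $\mu\nu$.
\end{proof}

\section{Typical partitions}
Take a partition of $k$ and list its indices in weakly decreasing order. Let
$N_l$ be the number of times that $l$ occurs. Call an odd number $J\le k^{0.4}$
\emph{rich} if $N_J\ge k^{0.05}$. Put $L=\log k$.

\begin{lem}\label{typ}
All but $o(p(k))$ partitions of $k$ have the following properties.
\begin{itemize}
\item[\rm(a)] The number $401$ is rich, and so is at least one of any ten
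consecutive odd numbers in $[1,k^{0.4}]$.
\item[\rm(b)] We have $N_0+\dots+N_{400}\le\sqrt k\log L$, and the sum of $N_J$
over the rich $J>20000$ is at least $\sqrt{kL}$.
\item[\rm(c)] All indices are at most $k^{0.53}$. If $l_1\ge\dots\ge l_e$ are
consecutive terms of the list, at most two of them odd, and
$l_1\ge\frac12k^{0.4}$, then $6e^2(l_1-l_e+1)\le l_1$.
\end{itemize}
\end{lem}
\begin{proof}
Put $\beta=\pi/\sqrt{6k}$. We use Fristedt's model \cite{F}, in which the $N_l$
are independent and $\Pr(N_l\ge r)=e^{-\beta(l+1)r}$. Two known facts compare it
with a uniformly random partition of $k$.
\begin{itemize}
\item[(i)] The event $\sum(l+1)N_l=k$ has probability of order $k^{-3/4}$, and
conditioning on it gives the uniform distribution \cite{F}.
\item[(ii)] If $k_1=o(\sqrt k)$, the joint laws of the $N_l$ with $l\le k_1$ in
the two settings are at total variation distance $o(1)$. The same holds for the
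$N_l$ with $l\ge k_2$ if $k_2/\sqrt k\to\infty$ \cite{P}.
\end{itemize}

In the model, an odd $J\le k^{0.4}$ fails to be rich with probability
$O(k^{-0.05})$. A union bound gives (a). For $l\le k^{0.4}$, the variable $N_l$
has mean of order $\sqrt k/(l+1)$ and variance $O(k/(l+1)^2)$. The odd $J\le k^{0.4}$ that
are not rich contribute at most $k^{0.45}$ in total. So the inequalities of
Markov and Chebyshev give (b). Both statements transfer to uniform partitions by
(ii).

For (c), put $M=\lfloor\beta^{-1}\log(\sqrt k/L^{12})\rfloor$, which is of order
$\sqrt k\,L$, and put $h(J)=\lceil e^{\beta J}L^2\rceil$. Let
$\frac12k^{0.4}\le J\le M$. Then $h(J)=O(\sqrt k/L^{10})$, so each
$l\in[J-h(J),J]$ occurs with probability $(1+o(1))e^{-\beta J}$. By Chernoff's
inequality and the geometric tails, the following hold outside an event of
probability $O(e^{-cL^2})$, for some absolute $c>0$:
\begin{itemize}
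\item at least three odd indices occur strictly between $J-h(J)$ and $J$;
\item only $O(L^2)$ distinct indices occur in $[J-h(J),J]$;
\item each of these occurs $O(L^2\sqrt k/J)$ times.
\end{itemize}
By (i), almost all partitions have these properties for all such $J$ at once. A
string as in (c) with $l_1=J$ then has $l_1-l_e+1\le h(J)$ and
$e=O(L^4\sqrt k/J)$. Therefore $e^2(l_1-l_e+1)$ is $O(k^{0.2}L^{10})$ if
$J\le\sqrt k$, and is $O(\sqrt k/L^2)$ if $J>\sqrt k$. In both cases it is $o(J)$.

A string as in (c) with $l_1>M$ stays above $M'=M-h(M)$, because three odd
indices occur between $M'$ and $M$. By (ii) we may study the indices above $M'$
in the model. First moments show that, with probability $1-o(1)$, they are
distinct, number at most $L^{13}$, and are at most $M+13\beta^{-1}\log L$.

Reveal the indices that occur, in decreasing order. For $l>M'$, the conditional
probability that the next one is $l-1$ is at least half the conditional
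probability that it is $l$. So the next one is even and above $M'$ with
conditional probability at most $\frac23$. A run of $\lceil L^{1/4}\rceil$ even
indices above $M'$ therefore has probability at most
$L^{13}(2/3)^{L^{1/4}}+o(1)=o(1)$. Without such a run, our string has
$e=O(L^{1/4})$. Hence $e^2(l_1-l_e+1)=O(\sqrt{kL}\log L)=o(M)$.
\end{proof}

\begin{prop}\label{most}
All but $o(p(k))$ monomials of $R$ of weight $k$ are attained. Moreover, for
these monomials the element $W$ in (\ref{att}) can be taken to be a product of
homogeneous elements of $\cB$ of degree less than $k^{0.8}$.
\end{prop}
\begin{proof}
Let $k$ be large, and let $\mu$ have the properties of Lemma \ref{typ}. Let $K$
be the largest rich number, so that $K>\frac12k^{0.4}$. We factor $\mu$ in three
steps.

\emph{Indices above $K$.} From the list of these, repeatedly cut off the shortest
initial string with at least two terms and even sum. Each such string has at
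most two odd terms. If anything remains at the end, it is either a single even
term or a string with exactly one odd term. Complete it by two copies of $K$ or
by one, respectively. By (c), all these strings are blocks of type (B1).

\emph{Indices at most $400$.} Place each of these in a block of type (B3) with
$J$ rich, using each $J$ in at most $N_J/10^4$ blocks. By (b) this is possible,
and it uses at most half of the copies of each rich $J$.

\emph{The remaining indices.} Go through the rich $J>401$ in decreasing order.
Let $J'$ be the next smaller rich number, so that $J-J'\le20$ by (a). For each
$l$ with $J'<l<J$ and $N_l$ odd, remove the block of type (B2) belonging to $J$
and $l$. If the exponent of $y_J$ is then odd, remove $y_J^3y_{J'}$ as well. Only
a bounded number of copies of each rich index is needed, so enough are
available. Now every exponent is even, except perhaps that of $y_{401}$. So what
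remains is a product of blocks $y_l^2$ with $l\ge401$, times $1$ or $y_{401}^3$.

List the blocks of the first step in their natural order, and then the other
blocks by decreasing floor. Put the factor $1$ or $y_{401}^3$ last. The floor of
each block is then at least as large as every later index. Applying Lemma
\ref{prod} from right to left shows that $\mu$ is attained.

The resulting $W$ has one factor for each factor of $\mu$, of no larger degree.
A block of type (B1) has degree at most $el_1\le l_1^{3/2}<k^{0.8}$, and the
other factors have degree $O(k^{0.4})$.
\end{proof}

\section{Independence of Euler sums}
\begin{proof}[Proof of Theorem \ref{two}]
The series in question are the $Z(x\mu)$ with $\mu$ of weight $k$. By Proposition
\ref{most}, it suffices to show that those with $\mu$ attained are independent.
Suppose that $\sum c_\mu Z(x\mu)=0$ is a nontrivial relation among them. Among
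the $\mu$ of greatest length with $c_\mu\ne0$, take the lexicographically
largest, and choose $W$ and $a$ as in (\ref{att}). The coefficient of $x$ in
$Wx^a$ is $\mu$ plus a combination of larger monomials. So by Proposition
\ref{transfer}, applying $\partial_W$ to the relation gives $c_\mu\zm(a+1)=0$.
This is a contradiction.
\end{proof}

To pass from $q=2$ to all $q$ we use a symmetry. It is the reason for working
with $\cB$ rather than $\cU$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $D$ be the derivation of $R[x,t]$ with $Dx=Dt=1$ and $Dy_l=ly_{l-1}$. It
commutes with $\int$ and kills $x-t$. By (\ref{act}), the operator it induces on
$V$ commutes with each $s_n-y_n$. Subtracting the scalars $y_n$ does not change
commutators, so $D$ commutes with the action of $\cB$.

It follows that $D$ maps $\cM_i$ onto $\cM_{i-1}$ for every $i\ge1$. Let $\cK$ be
the kernel of $D$ on $\cM_1\oplus\dots\oplus\cM_{k-1}$. Since $\cM_0=0$, we have
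\[
\dim\cM_{k-1}=\dim\cK .
\]

Let $\cB'$ be the part of $\cB$ of weight at most $k-3$. The rank of the map
$W\mapsto(Wx,Wx^2)$ on $\cB'$ is
\[
\dim\cB'x+\dim\{Wx^2: W\in\cB',\ Wx=0\}.
\]
Both of these spaces lie in $\cK$, because $Dx=0$ and $Dx^2=2x$ in $V$. The first
lies in odd degrees and the second in even degrees. So the rank is at most
$\dim\cK$.

On the other hand, each attained $\mu$ of weight at most $k-3$ gives an element
$W\in\cB'$ for which $(\de_1Wx,\de_1Wx^2)$ is congruent to $(\mu,0)$ or $(0,\mu)$
modulo $I_\mu$. These pairs are linearly independent. By Corollary \ref{rank} and
Proposition \ref{most},
\[
\dim E_k\ge\dim\cK\ge(1-o(1))\sum_{j\le k-3}p(j)=(1-o(1))P(k).
\]
The inequality $\dim E_k\le P(k)$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{closed}]
By Theorem \ref{main}, the formal combinations with value $0$ form a space of
dimension $o(P(k))$. The polynomials of weight $k$ in single zeta values span a
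space of dimension at most $p(k)$, which is also $o(P(k))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
The upper bound follows from $t_k\le P(k)$. For the lower bound, put
$b=\lceil k^{0.8}\rceil$ and $j=k-2b-3$.

Identify $V$ with $xR[x]$. By (\ref{expl}), $s_n$ is the sum of two operators.
One is multiplication by a polynomial of degree $n$ in $x$, and the other has
image consisting of polynomials of degree at most $n$ in $x$. In an iterated
commutator $X$ of length at least $2$, the terms involving only multiplications
cancel. Hence $\de_bX=0$ if the degree of $X$ is less than $b$.

Let $\mu$ be one of the monomials of weight $j$ constructed in Proposition
\ref{most}, with its $W$ and $a$. Its indices are less than $b$. Write $W$ as a
linear combination of products $X_1\cdots X_u$ of iterated commutators of degree
less than $b$. Let $\psi_\mu$ be the same linear combination of the Lie elements
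$[\dots[[s_{2b},X_1],X_2],\dots,X_u]$. Since $\de_bX_i=0$ for all $i$, we have
$\de_b\psi_\mu=\de_bs_{2b}W$. By (\ref{expl}),
\[
\de_bs_{2b}\equiv c\,y_{b+1}\de_1\pmod{\m_{b+1}},\qquad
c=(-1)^b\binom{2b+1}b .
\]
Therefore $\de_b\psi_\mu x^a\equiv c\,y_{b+1}\mu$ modulo $I_{y_{b+1}\mu}$.

Put $Z_\mu=Z(x^by_{b+1}\mu)\in E_k$. Order the $\mu$ first by length and then
lexicographically. By Proposition \ref{transfer}, the matrix
$(\partial_{\psi_\mu}Z_{\mu'})$ is triangular, with nonzero diagonal entries
$c\,\zm(a+1)$.

Suppose that $F$ is a nonzero polynomial of least degree vanishing at the
$Z_\mu$. Apply the derivations $\partial_{\psi_\mu}$ to this relation. As $\cH$
is a domain and the matrix is nonsingular, every partial derivative of $F$
vanishes at the $Z_\mu$, which is impossible. So the $Z_\mu$ are algebraically
independent. They are linear combinations of Euler sums of weight $k$, and hence
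$t_k\ge(1-o(1))p(j)$. Since $j\sim k$, we have $\log p(j)\sim\pi\sqrt{2k/3}$.
\end{proof}

\end{document}
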